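\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\X}{\mathcal X_0}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K_\varepsilon}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of asymptotic smoothness\\
for Cahn-Hilliard equations with inertial term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Adding an inertial term $\eps u_{tt}$ to the Cahn-Hilliard equation
destroys its smoothing effect. Grasselli, Schimperna and Zelik showed that
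energy solutions are still asymptotically smooth in two situations: in 2D
with a cubic nonlinearity, and in 2D or 3D with any polynomial growth when
$\eps$ is small. The attractors for energy and strong solutions then
coincide, and a ball of $H^4\times H^2$ attracts all energy solutions
exponentially. We give a direct proof of these results. An energy solution
is viewed as a solution of a forced equation with a convex potential. We
show that the solution of this equation which starts from rest stays smooth
and attracts the given one. The argument consists of energy estimates for
the Galerkin system and uses no previous theory of strong solutions. All
constants are computable and uniform as $\eps\to0$.
\end{abstract}

\noindent{\bf Key words:} hyperbolic Cahn-Hilliard equation, asymptotic
regularity, trajectory attractor, relative energy.

\vspace{2mm}

\noindent{\bf AMS (MOS) subject classification:} 35B40, 35B41, 82C26.

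\section{Introduction}

To describe rapid phase separation, P.~Galenko and coauthors (see, e.g.,
\cite{GJ}) let the diffusion flux in the Cahn-Hilliard model relax over a
time $\eps>0$. This leads to the equation
\begin{equation}\label{CH}
 \eps u_{tt}+u_t-\Delta(-\Delta u+f(u))=g,
\end{equation}
which we consider in a smooth bounded domain $\Omega\subset\R^N$, $N\le3$,
with $u=\Delta u=0$ on $\partial\Omega$. A typical nonlinearity is
$f(r)=r^3-r$, and $g$ does not depend on time.

In one dimension the energy controls the $L^\infty$-norm, and the longtime
dynamics is well understood (see \cite{D,GGMP}). This control is lost when
$N\ge2$. An attractor for 3D energy solutions, without uniqueness, was
constructed in \cite{Se}. Regular solutions and their attractors were
obtained in \cite{GSZ1} for $N=2$ and cubic $f$, and in \cite{GSSZ} for
$N=3$ and small $\eps$. For these two cases, M.~Grasselli, G.~Schimperna
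and S.~Zelik \cite{GSZ2} then proved that

\smallskip\noindent
(i) the attractor for energy solutions consists of strong solutions and
equals the attractor for regular solutions \cite[Thms.~5.1 and 5.3]{GSZ2};

\smallskip\noindent
(ii) a fixed ball of $H^4\times H^2$ attracts every energy solution at an
exponential rate \cite[Thm.~6.4 and Cor.~6.7]{GSZ2}.

\smallskip\noindent
Their proof develops a method of Zelik \cite{Ze}. A complete trajectory is
approximated near $t=-\infty$ by gluing equilibria, and the approximation
is corrected by the inverse function theorem. This shows that the
trajectory is smooth in the distant past. Smoothness is carried forward by
the global existence theorems of \cite{GSZ1,GSSZ} and by weak-strong
uniqueness, which gives (i). A second gluing, now of trajectories on the
attractor, and a second use of the inverse function theorem give (ii).
Uniformity in $\eps$ needs a further comparison with the parabolic
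equation. Later work has treated other settings, such as the equation with
an Oono term in $\R^3$, where Strichartz estimates are available
\cite{SZ}, and subcubic nonlinearities in 2D \cite{KY}. We know of no
other proof of (i) and (ii) in the generality of \cite{GSZ2}.

Here we obtain (i) and (ii) together from a single splitting. After the
preliminaries of Section~\ref{s:setup}, we rewrite \eqref{CH} in
Section~\ref{s:convex} as
\[
 (-\Delta)^{-1}(\eps u_{tt}+u_t)+\Phi'(u)=h(t),
\]
where $\Phi$ is uniformly convex. The force $h$ depends on $u$, but it is
regular in space and $h_t$ is square integrable on the whole half-line.
Let $v$ be the solution of the same equation which starts with zero
velocity and zero acceleration. In Section~\ref{s:rest} we prove that
$(v,v_t)$ is bounded in $H^4\times H^2$ and that
$\int\|v_t\|_{H^2}^2\,dt<\infty$. By convexity, the finiteness of this
integral forces $u-v$ to decay exponentially. This is (ii), proved in
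Section~\ref{s:exp}. Sending the initial time to $-\infty$ gives (i) in
Section~\ref{s:attr}. The backward smoothness estimate of \cite{GSZ2} is no
longer needed, but it follows in a few lines, as does the result on
exponential attractors (Section~\ref{s:expattr}).

Several ingredients are borrowed. The auxiliary equation and the relative
energy of $u$ and $v$ are those of \cite{Ze,GSZ2}; see also \cite{St} for
relative energy in supercritical problems. The plan is closest to the
treatment of the cubic damped wave equation by V.~Pata and S.~Zelik
\cite{PZ}, who also fix one monotone auxiliary problem and control the
critical terms by a dissipation integral (cf.\ also \cite{BV}). In 2D, we
differentiate in time and combine the Br\'ezis-Gallouet inequality with a
dissipation integral as in \cite{GSZ1}. Our contribution is the direct
estimate of $v$ in Theorem~\ref{t:rest}. It replaces the gluing
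constructions, the inverse function theorem, the parabolic comparison, and
the appeal to global strong solutions and weak-strong uniqueness. It also
removes the assumption $f\in C^4$ made in \cite{GSZ2} for (ii).

The estimates below rely only on linear elliptic regularity and on the
Sobolev, Gagliardo-Nirenberg and Br\'ezis-Gallouet inequalities. Earlier
results on \eqref{CH} are quoted only to identify the semigroups and
attractors which are being compared.

\section{Functional setup and energy solutions}\label{s:setup}

Let $H=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. Let $A$ be the Dirichlet realization of $-\Delta$, with first
eigenvalue $\lambda_1$. We put $H^s=D(A^{s/2})$, with scalar product
$(a,b)_s=(A^{s/2}a,A^{s/2}b)$ and norm $\|\cdot\|_s$. The phase spaces are
$\V_s=H^{s+1}\times H^{s-1}$ and $\X=(H^1\cap L^{p+4})\times H^{-1}$, with
\[
 \|(a,b)\|_{\V_s}^2=\|a\|_{s+1}^2+\eps\|b\|_{s-1}^2,\qquad
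 \|(a,b)\|_{\X}^2=\|(a,b)\|_{\V_0}^2+\|a\|_{L^{p+4}}^{p+4}.
\]
Here $p$ is the exponent in \eqref{f3} below. The quantity
$\|\cdot\|_{\X}$ is not a norm, but it is weakly lower semicontinuous and
obeys the triangle inequality up to a constant factor. We write
$U=(u,u_t)$, $V=(v,v_t)$ and $W=(w,w_t)$. Solutions bounded in $\V_1$ are
called {\sl weak}, and those bounded in $\V_3$ are called {\sl strong}.

The assumptions are those of \cite{GSZ2}. We take $g\in H$ and
$f\in C^3(\R)$ with $f(0)=0$ such that, for some $p,\lambda,\delta,M\ge0$,
\begin{align}
 &\liminf_{|r|\to\infty}f(r)/r>-\lambda_1,\label{f1}\\
 &f'(r)\ge-\lambda+\delta|r|^{p+2},
   \quad\text{with $\delta>0$ if $p>2$},\label{f2}\\
 &|f'''(r)|\le M(1+|r|^p).\label{f3}
\end{align}
We set $F(r)=\int_0^rf$ and let $\eps\in(0,1]$. The two cases of interest
are

\smallskip\noindent
{\bf (I)} $N=2$ and $p=0$, that is, $f'''$ is bounded;

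\smallskip\noindent
{\bf (II)} $N\le3$, $p$ is arbitrary and $\eps\le\eps_0$, where
$\eps_0=\eps_0(\Omega,f,\|g\|)>0$ is given by \eqref{eps0}.

\begin{remark}
Case (I) also covers every fixed $\eps>1$. Indeed, $u(\eps^{1/4}x,\eps t)$
solves \eqref{CH} in a dilated domain with inertial coefficient $1$ and
nonlinearity $\eps^{1/2}f$, and \eqref{f1}--\eqref{f3} are preserved.
\end{remark}

Throughout, $C$ and $\kappa$ are positive constants and $Q$ is a positive
nondecreasing function. They may change from line to line and depend only
on $\Omega$, $f$ and $\|g\|$. In particular, they do not depend on $\eps$,
on time, or on the Galerkin dimension. Since
$H^2\subset L^\infty\cap W^{1,4}$ and $f(0)=0$, the chain rule gives
\begin{equation}\label{lip}
 \|f(a)-f(b)\|_2\le Q(\|a\|_2+\|b\|_2)\|a-b\|_2,\qquad a,b\in H^2.
\end{equation}

Let $P_n$ be the orthogonal projector onto the span $H_n$ of the first $n$
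eigenfunctions of $A$. A {\sl Galerkin solution} is an $H_n$-valued
solution of
\begin{equation}\label{gal}
 A^{-1}(\eps u_{tt}+u_t)+Au+P_nf(u)=A^{-1}P_ng.
\end{equation}
As in \cite[Sec.~3]{GSZ2}, energy solutions are limits of Galerkin
solutions.

\begin{definition}\label{d:sol}
Let $U^k$ denote Galerkin solutions of dimensions $n_k\to\infty$.

An {\sl energy solution} is a weak star limit $U$ of such a sequence in
$L^\infty_{loc}([0,\infty);\X)$, with $U^k(0)$ bounded in $\X$. We let
$M_u(0)$ be the infimum of $\liminf_k\|U^k(0)\|_{\X}$ over all the
sequences with this limit.

The set $\K$ consists of the weak star limits in $L^\infty_{loc}(\R;\X)$
of sequences $U^k$ defined on $[t_k,\infty)$, with $t_k\to-\infty$ and
$U^k(t_k)$ bounded in $\X$.
\end{definition}

The trajectory attractor of \cite{GSZ2} is the set of restrictions of the
elements of $\K$ to $t\ge0$ (see \cite[Thm.~3.4]{GSZ2}, and \cite{CV} for
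the general theory). We will work with $\K$ directly.

One identity takes care of the time derivatives in our estimates. For
$\sigma\in\{\eps,1\}$, put
\[
 \Psi_s^\sigma(y,q)=\tfrac12\|\eps q+y\|_s^2
   +\eps\big(\sigma-\tfrac\eps2\big)\|q\|_s^2 .
\]
This form lies between $\frac16$ and $2$ times
$\|y\|_s^2+\sigma\eps\|q\|_s^2$. For any $C^1$ curves $y,q$ in $H_n$,
expanding both sides shows that
\begin{equation}\label{id}
 (\eps q_t+q,2\sigma q+y)_s=\ddt\Psi_s^\sigma(y,q)
  +(2\sigma-\eps)\|q\|_s^2+(q-y_t,\eps q+y)_s .
\end{equation}
We will have $q=y_t$ in every application but one. The first application
is the usual dissipative estimate.

\begin{lemma}\label{l:energy}
A Galerkin solution with $\|U(0)\|_{\X}\le R$ exists for all $t\ge0$ and
satisfies
\begin{equation}\label{diss}
 \|U(t)\|_{\X}^2+\int_t^\infty\|u_t\|_{-1}^2\,ds\le Q(R)e^{-\kappa t}+C.
\end{equation}
\end{lemma}

\begin{proof}
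Put
\[
 J=\tfrac12\|u\|_1^2+\io F(u)-(g,u)_{-1},\qquad
 S=\|u\|_1^2+(f(u),u)-(g,u)_{-1}.
\]
By \eqref{f1}, both are at least $\kappa\|u\|_1^2-C$. By \eqref{f2},
$F(r)\le f(r)r+\lambda r^2/2$, so $J\le S+C\|u\|_1^2$. Testing \eqref{gal}
by $2u_t+u$, we find that $\Lambda=\Psi^1_{-1}(U)+2J$ satisfies
\[
 \Lambda'+(2-\eps)\|u_t\|_{-1}^2+S=0,
 \qquad\text{whence}\qquad \Lambda'+\kappa\Lambda\le C.
\]
This bounds $\|U\|_{\V_0}^2$ and $\io F(u)$ by the right-hand side of
\eqref{diss}. The $L^{p+4}$-term follows from $H^1\subset L^6$ if $p\le2$,
and from $F(r)\ge\kappa|r|^{p+4}-C$ if $\delta>0$. Finally, testing by
$u_t$ gives $\ddt(\frac\eps2\|u_t\|_{-1}^2+J)=-\|u_t\|_{-1}^2$, which
bounds the integral.
\end{proof}

In Definition~\ref{d:sol}, it follows that $f(u^k)$ is bounded in
$L^1\subset H^{-2}$, so $\eps u^k_{tt}$ is bounded in $H^{-4}$. By the
Arzel\`a-Ascoli theorem, $U$ is weakly continuous and $U^k(t)\to U(t)$
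weakly in $\X$ for every $t$.

\section{The convexified equation}\label{s:convex}

Fix $L=4\lambda^3$. Then $\lambda\le\mu/2+L\mu^{-2}$ for all $\mu>0$, as
one sees by separating $\mu\ge2\lambda$ from $\mu<2\lambda$. Expansion in
eigenfunctions gives
\begin{equation}\label{spec}
 \lambda\|y\|_s^2\le\tfrac12\|y\|_{s+1}^2+L\|y\|_{s-2}^2 .
\end{equation}
On $H_n$ we define
\[
 \Phi(y)=\tfrac12\|y\|_1^2+\io F(y)+\tfrac L2\|y\|_{-2}^2,\qquad
 \Phi(a|b)=\Phi(a)-\Phi(b)-(\Phi'(b),a-b),
\]
where $\Phi'(y)=Ay+P_nf(y)+LA^{-2}y$ is the gradient with respect to
$(\cdot,\cdot)$. By \eqref{f2} and \eqref{spec} with $s=0$,
\begin{equation}\label{hess}
 (\Phi''(y)\xi,\xi)=\|\xi\|_1^2+\io f'(y)\xi^2+L\|\xi\|_{-2}^2
 \ge\tfrac12\|\xi\|_1^2+\delta\io|y|^{p+2}\xi^2 .
\end{equation}
Thus $\Phi$ is uniformly convex, and $\Phi'$ is a $C^1$ diffeomorphism of
$H_n$. We will use two more properties of $\Phi$.

\begin{lemma}
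For $a,b,y\in H_n$ we have
\begin{gather}
 \tfrac14\|a-b\|_1^2+\kappa\delta\|a-b\|_{L^{p+4}}^{p+4}
  \le\Phi(a|b)\le(\Phi'(a)-\Phi'(b),a-b),\label{breg}\\
 \|y\|_2\le2\|\Phi'(y)\|,\qquad
 \|y\|_{s+2}\le Q(\|\Phi'(y)\|_s)\quad(s=1,2).\label{ell}
\end{gather}
\end{lemma}

\begin{proof}
With $w=a-b$, Taylor's formula reads
$\Phi(a|b)=\int_0^1(1-s)(\Phi''(b+sw)w,w)\,ds$. The lower bound in
\eqref{breg} follows from \eqref{hess}, because
$\inf_{r\in\R}\int_0^1(1-s)|r+s|^{p+2}ds>0$. The upper bound holds because
its right-hand side equals $\Phi(a|b)+\Phi(b|a)$. Next, by \eqref{spec}
with $s=1$,
\[
 (\Phi'(y),Ay)=\|y\|_2^2+\io f'(y)|\nabla y|^2+L\|y\|_{-1}^2
 \ge\tfrac12\|y\|_2^2 .
\]
This proves the first inequality in \eqref{ell}. The second follows from
the first, from \eqref{lip}, and from $Ay=\Phi'(y)-P_nf(y)-LA^{-2}y$.
\end{proof}

We now consider, in $H_n$, the forced equation
\begin{equation}\label{aux}
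 A^{-1}(\eps v_{tt}+v_t)+\Phi'(v)=h(t).
\end{equation}
Every Galerkin solution $u$ solves \eqref{aux} with the force
\[
 h_u=A^{-1}P_ng+LA^{-2}u .
\]
Note that $\|h_u\|_2\le\|g\|+L\|u\|_{-2}$ and
$\|\partial_th_u\|_2=L\|u_t\|_{-2}$. Hence Lemma~\ref{l:energy} provides a
constant $\rho=\rho(\Omega,f,\|g\|)$, fixed from now on, and a time $t_R$,
nondecreasing in $R$ and independent of $\eps$ and $n$, such that
$\|U(0)\|_{\X}\le R$ implies
\begin{equation}\label{rho}
 \sup_{t\ge t_R}\|U(t)\|_{\X}\le\rho,\qquad
 \sup_{t\ge t_R}\|h_u(t)\|_2\le\rho,\qquad
 \int_{t_R}^\infty\|\partial_th_u\|_2^2\,dt\le\rho .
\end{equation}

\section{Smoothness of the solution starting from rest}\label{s:rest}

Let $I=[\tau,T)$ with $T\le\infty$, and let $h\in C^1(I;H_n)$ satisfy
\begin{equation}\label{adm}
 \sup_I\|h\|_2\le\rho,\qquad \int_I\|h_t\|_2^2\,dt\le d,
 \qquad\text{where }0<d\le\rho .
\end{equation}
We say that the solution $v$ of \eqref{aux} {\sl starts from rest} if
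\[
 \Phi'(v(\tau))=h(\tau),\qquad v_t(\tau)=0 .
\]
These conditions determine $v$ uniquely, and they imply $v_{tt}(\tau)=0$.
The following estimate is the core of the proof.

\begin{theorem}\label{t:rest}
There exist $\eta\in(0,\rho]$ and $R_0>0$, depending only on $\Omega$, $f$
and $\|g\|$, with the following property. Assume \eqref{adm}, and assume
that either $\eps d\le\eta$ or {\rm(I)} holds. Then the solution starting
from rest exists on all of $I$, and
\begin{equation}\label{smooth}
 \sup_I\big(\|v\|_4^2+\|v_t\|_2^2+\eps\|v_{tt}\|^2\big)
  +\int_I\|v_t\|_2^2\,dt\le R_0^2 .
\end{equation}
\end{theorem}

\begin{proof}
Equation \eqref{aux} is an ODE, so it suffices to prove \eqref{smooth} on
the maximal interval of existence. There $v$ is of class $C^3$, and
$\theta=v_t$ solves
\begin{equation}\label{theta}
 A^{-1}(\eps\theta_{tt}+\theta_t)+\Phi''(v)\theta=h_t,\qquad
 \theta(\tau)=\theta_t(\tau)=0 .
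\end{equation}

\smallskip\noindent
{\sl Step 1. The basic inequality.}
We test \eqref{theta} by $2\eps\theta_t+\theta$ and set
\[
 Y=\Psi^\eps_{-1}(\theta,\theta_t)+\eps(\Phi''(v)\theta,\theta).
\]
Then $Y(\tau)=0$ and, by \eqref{id} with $\sigma=\eps$,
\[
 Y'+\eps\|\theta_t\|_{-1}^2+(\Phi''(v)\theta,\theta)
  =\eps\io f''(v)\theta^3+(h_t,2\eps\theta_t+\theta).
\]
By \eqref{hess} and Young's inequality, there is $C_0=C_0(\Omega)$ such
that
\begin{equation}\label{Y}
 Y'+\tfrac14\|\theta\|_1^2\le\Gamma+C_0\|h_t\|_2^2,\qquad
 \Gamma:=\eps\|f''(v)\|_{L^\infty}\|\theta\|_{L^3}^3 .
\end{equation}
The functional $Y$ also controls $v$. Indeed, \eqref{aux} gives
$\|\Phi'(v)-h\|_1^2=\|\eps\theta_t+\theta\|_{-1}^2\le2Y$. From \eqref{hess}
and \eqref{ell} we therefore get
\begin{equation}\label{ctrl}
 \eps\|\theta\|_1^2\le2Y,\qquad \|v\|_2^2\le C(1+Y),\qquad
 \|v\|_3\le Q(Y).
\end{equation}
In the next two steps we prove, under either hypothesis, that
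\begin{equation}\label{claim}
 Y(t)+\int_\tau^t\|\theta\|_1^2\,ds\le C .
\end{equation}

\smallskip\noindent
{\sl Step 2. Proof of \eqref{claim} when $\eps d\le\eta$.}
By \eqref{ctrl} and the embeddings $H^2\subset L^\infty$ and
$H^1\subset L^3$, there is a nondecreasing function $Q_0$, depending only
on $\Omega$, $f$ and $\|g\|$, such that
\[
 \Gamma\le Q_0(Y)(\eps Y)^{1/2}\|\theta\|_1^2 .
\]
Choose $\eta\in(0,\rho]$ with $Q_0(2C_0\rho)(2C_0\eta)^{1/2}\le\frac18$.
As long as $Y\le2C_0d$, we have $\Gamma\le\frac18\|\theta\|_1^2$, and
\eqref{Y} yields
\[
 Y(t)+\tfrac18\int_\tau^t\|\theta\|_1^2\,ds\le C_0d .
\]
So $Y$ never reaches $2C_0d$, and \eqref{claim} holds.

\smallskip\noindent
{\sl Step 3. Proof of \eqref{claim} in case {\rm(I)}.}
We first show that $v$ has a finite dissipation integral. To do so, we
compare it with the moving equilibrium $z(t)$ defined by $\Phi'(z)=h$.
Since $\Phi''(z)z_t=h_t$, estimates \eqref{hess} and \eqref{ell} give
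$\|z_t\|_1\le2\|h_t\|_{-1}$ and $\|z\|_2\le C$. With $y=v-z$, we have
\[
 \ddt\Phi(v|z)=(\Phi'(v)-\Phi'(z),\theta)-(h_t,y).
\]
We test \eqref{aux} by $2\theta+y$ and use \eqref{id} with $q=\theta$, so
that $q-y_t=z_t$. For $G=\Psi^1_{-1}(y,\theta)+2\Phi(v|z)$ this gives
\[
 G'+(2-\eps)\|\theta\|_{-1}^2+(\Phi'(v)-\Phi'(z),y)
  =-(z_t,\eps\theta+y)_{-1}-2(h_t,y).
\]
The right-hand side is at most $C\|h_t\|_2(\|\theta\|_{-1}+\|y\|_1)$. By
\eqref{breg}, it follows that
$G'+\frac12\|\theta\|_{-1}^2\le C\|h_t\|_2^2$. Since $G(\tau)=0$ and
$G\ge\frac12\|y\|_1^2$, we obtain
\begin{equation}\label{vdiss}
 \|v(t)\|_1^2+\int_\tau^t\|\theta\|_{-1}^2\,ds\le C .
\end{equation}

For $N=2$, the Br\'ezis-Gallouet inequality \cite{BG} and the
Gagliardo-Nirenberg inequality state that
\begin{gather*}
 \|v\|_{L^\infty}\le C(1+\|v\|_1)\log^{1/2}(e+\|v\|_2),\\
 \|\theta\|_{L^3}^3\le C\|\theta\|^2\|\theta\|_1
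   \le C\|\theta\|_{-1}\|\theta\|_1^2 .
\end{gather*}
As $|f''(r)|\le C(1+|r|)$, we infer from \eqref{ctrl} and \eqref{vdiss}
that
\[
 \Gamma\le C\eps\log^{1/2}(e+Y)\|\theta\|_{-1}\|\theta\|_1^2
 \le\tfrac18\|\theta\|_1^2+C\|\theta\|_{-1}^2\,Y\log(e+Y).
\]
Thus \eqref{Y} becomes
\[
 Y'+\tfrac18\|\theta\|_1^2\le m(t)(e+Y)\log(e+Y),\qquad
 m=C(\|\theta\|_{-1}^2+\|h_t\|_2^2),
\]
and $\int m\,dt\le C$ by \eqref{adm} and \eqref{vdiss}. Hence
$\log\log(e+Y)\le C$. Integrating the inequality once more gives
\eqref{claim}.

\smallskip\noindent
{\sl Step 4. One more derivative.}
By \eqref{ctrl} and \eqref{claim}, $\|v\|_3\le C$. Therefore $a=f'(v)$
satisfies $\|\nabla a\|_{L^\infty}+\|\Delta a\|_{L^3}\le C$. Since
$H^1\subset L^6$, the function $r=\operatorname{div}(\theta\nabla a)$ obeys
$\|r\|\le C\|\theta\|_1$. Moreover,
\[
 (a\theta,A\xi)=\io a\nabla\theta\cdot\nabla\xi-(r,\xi),
 \qquad\xi\in H_n .
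\]
Set
\[
 b=\|\theta\|_2^2+\io a|\nabla\theta|^2+L\|\theta\|_{-1}^2,\qquad
 Z=\Psi^1_0(\theta,\theta_t)+b .
\]
By \eqref{spec}, $b\ge\frac12\|\theta\|_2^2$. Testing \eqref{theta} by
$A(2\theta_t+\theta)$, we get
\[
 Z'+(2-\eps)\|\theta_t\|^2+b
  =\io f''(v)\theta|\nabla\theta|^2+(r+Ah_t,2\theta_t+\theta).
\]
The integral on the right is at most
$C\|\theta\|_2\|\theta\|_1^2\le C(1+Z)\|\theta\|_1^2$. Consequently,
\[
 Z'+\tfrac14\|\theta\|_2^2\le C\big(\|\theta\|_1^2+\|h_t\|_2^2\big)(1+Z),
 \qquad Z(\tau)=0 .
\]
By \eqref{adm}, \eqref{claim} and Gronwall's lemma,
$Z(t)+\int_\tau^t\|\theta\|_2^2\,ds\le C$. Finally,
$\|\Phi'(v)\|_2\le\|h\|_2+\|\eps\theta_t+\theta\|\le C$, so
$\|v\|_4\le C$ by \eqref{ell}. This proves \eqref{smooth}.
\end{proof}

We can now fix the threshold in (II) and the attracting ball:
\begin{equation}\label{eps0}
 \eps_0=\eta/\rho,\qquad
 \B=\{(a,b)\in H^4\times H^2:\ \|a\|_4^2+\|b\|_2^2\le R_0^2\}.
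\end{equation}
In both cases (I) and (II), Theorem~\ref{t:rest} then applies with
$d=\rho$.

\section{Exponential regularization}\label{s:exp}

We next show that a solution satisfying \eqref{smooth} attracts the other
solutions of \eqref{aux}. The main results need only $\varphi=0$ in the
following lemma. The error term is included for Theorem~\ref{t:back}.

\begin{lemma}\label{l:rel}
Let $v$ solve \eqref{aux} on $I$ and satisfy \eqref{smooth}. Let $u$ solve
\eqref{aux} with force $h+\varphi$, where $\varphi\in C(I;H_n)$, and let
$\|U\|_{\X}\le\rho$ on $I$. Then, for some
$\beta=\beta(\Omega,f,\|g\|)>0$ and all $t\in I$,
\begin{equation}\label{decay}
 \|U(t)-V(t)\|_{\X}^2\le Ce^{-2\beta(t-\tau)}
  +C\int_\tau^te^{-2\beta(t-s)}\|\varphi(s)\|_1^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=u-v$ and
\[
 E=\Psi^1_{-1}(W)+2\Phi(u|v),\qquad D=\|w_t\|_{-1}^2+\Phi(u|v).
\]
The bounds on $U$ and $V$ give $E(\tau)\le C$. By \eqref{breg},
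\begin{equation}\label{equiv}
 \kappa\|W\|_{\X}^2\le E\le CD .
\end{equation}
If $\delta=0$, then $p\le2$, and here we have used
$\|w\|_{L^{p+4}}^{p+4}\le C\|w\|_1^{p+4}\le C\|w\|_1^2$.

Put $\omega=f(u)-f(v)-f'(v)w$. Direct differentiation gives
\[
 \ddt\Phi(u|v)=(\Phi'(u)-\Phi'(v),w_t)+(\omega,v_t).
\]
We test the difference of the two equations by $2w_t+w$. By \eqref{id} and
the upper bound in \eqref{breg},
\[
 E'+D\le2(\omega,v_t)+(\varphi,2w_t+w).
\]
The last term is at most $\frac12D+C\|\varphi\|_1^2$. Since
$\|v\|_{L^\infty}\le C$, assumption \eqref{f3} gives
$|\omega|\le C(w^2+|w|^{p+3})\le C(w^2+|w|^{p+4})$. Hence
$\|\omega\|_{L^1}\le CE$ by \eqref{equiv}. Choose $\beta$ so that
$\frac12D\ge3\beta E$. Then
\[
 2(\omega,v_t)\le C\|v_t\|_2E\le\beta E+C\|v_t\|_2^2E,
\]
and we arrive at
\[
 E'+2\beta E\le C\|v_t\|_2^2E+C\|\varphi\|_1^2 .
\]
As $\int_I\|v_t\|_2^2\,dt\le R_0^2$, Gronwall's lemma yields \eqref{decay}.
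\end{proof}

Assume now (I) or (II), and let $u$ be a Galerkin solution with
$\|U(t_0)\|_{\X}\le R$. By \eqref{rho}, we may apply Theorem~\ref{t:rest}
and Lemma~\ref{l:rel} on $I=[t_0+t_R,\infty)$, with $h=h_u$ and
$\varphi=0$. We obtain a function $v$ which satisfies \eqref{smooth} and
\begin{equation}\label{split}
 \|U(t)-V(t)\|_{\X}\le Ce^{-\beta(t-t_0-t_R)},\qquad t\ge t_0+t_R .
\end{equation}
Both main results come from passing to the limit in this estimate. The
first is statement (ii) of the Introduction.

\begin{theorem}\label{t:exp}
Assume \eqref{f1}--\eqref{f3}, $g\in H$, and either {\rm(I)} or {\rm(II)}.
Then every energy solution satisfies
\begin{equation}\label{expreg}
 \dist_{\X}(U(t),\B)\le Q(M_u(0))e^{-\beta t},\qquad t\ge0 .
\end{equation}
The ball $\B$, the rate $\beta$ and the function $Q$ are independent of
$\eps$.
\end{theorem}

\begin{proof}
Let $R=M_u(0)+1$. Choose Galerkin solutions $U^k\to U$ with
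$\|U^k(0)\|_{\X}\le R$, and let $v^k$ be as in \eqref{split} with $t_0=0$.
By \eqref{smooth} and the Arzel\`a-Ascoli theorem, a subsequence of $V^k$
converges to some $V$ in $\V_1$, locally uniformly on $[t_R,\infty)$. By
weak lower semicontinuity,
\begin{equation}\label{limsplit}
 V(t)\in\B,\qquad \|U(t)-V(t)\|_{\X}\le Ce^{-\beta(t-t_R)},
 \qquad t\ge t_R .
\end{equation}
For $t\le t_R$, estimate \eqref{expreg} follows from \eqref{diss} and
$0\in\B$, after enlarging $Q$.
\end{proof}

\begin{remark}
No constant has been obtained by compactness. Thus $\eps_0$, $R_0$,
$\beta$ and $Q$ can be expressed through $f$, $\|g\|$ and the constants in
the standard inequalities on $\Omega$. In case (I), the proof given in
\cite{GSZ2} does not provide such an expression for $Q$ unless $\eps$ is
small (cf.\ \cite[Rems.~6.5 and 7.5]{GSZ2}).
\end{remark}

\section{Coincidence of the attractors}\label{s:attr}

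Letting $t_0\to-\infty$ in \eqref{split}, we obtain the second main result.

\begin{theorem}\label{t:attr}
Under the assumptions of Theorem~\ref{t:exp}, every $U\in\K$ is a strong
solution and satisfies
\begin{equation}\label{Kbound}
 \|u(t)\|_4^2+\|u_t(t)\|_2^2+\eps\|u_{tt}(t)\|^2\le R_0^2
\end{equation}
on $\R$. Conversely, every solution $U\in L^\infty(\R;\V_1)$ of \eqref{CH}
belongs to $\K$.
\end{theorem}

\begin{proof}
Let $U\in\K$, and take $U^k$ and $t_k$ as in Definition~\ref{d:sol}, with
$\|U^k(t_k)\|_{\X}\le R$. Let $v^k$ be as in \eqref{split} with $t_0=t_k$.
Since $t_k\to-\infty$, we have $U^k-V^k\to0$ in $\X$, uniformly on bounded
intervals. Hence $V^k$ also converges to $U$, and \eqref{Kbound} follows
from \eqref{smooth} by lower semicontinuity.

The converse is the usual convergence of the Galerkin method to a regular
solution. Fix $\tau$, and let $u^n$ solve \eqref{gal} with
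$U^n(\tau)=P_nU(\tau)$. The function $y=u^n-P_nu$ has zero data at $\tau$
and solves
\[
 \eps y_{tt}+y_t+A^2y=P_nA(f(u)-f(u^n)).
\]
We test by $y_t$ and use \eqref{lip}. As long as $\|y\|_2\le1$, this gives
\[
 \ddt\|(y,y_t)\|_{\V_1}^2\le C_u\big(\|y\|_2^2+\|u-P_nu\|_2^2\big),
\]
where $C_u$ depends on $\sup_t\|u\|_2$. The last term tends to zero in
$L^1_{loc}(\R)$ by dominated convergence. By Gronwall's lemma,
$U^n-P_nU\to0$ in $\V_1$, uniformly on bounded subsets of $[\tau,\infty)$.
Now take $\tau=-k$, and choose $n_k\ge k$ so that this error is at most
$1/k$ on $[-k,k]$. The data $P_{n_k}U(-k)$ are bounded in $\V_1$, hence in
$\X$, and the resulting Galerkin solutions converge to $U$. So $U\in\K$.
\end{proof}

To put this in the form (i), we recall the attractors involved.

In case (I), solutions bounded in $\V_0$ are determined by their initial
data. They define a semigroup on $\V_0$ with a global attractor
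$\mathcal A_\eps$. The restriction of this semigroup to $\V_2$ has a
global attractor $\mathbb A_\eps$ (see \cite{GSZ1}).

For small $\eps$, weak solutions define a semigroup on a bounded set
$\mathbb B_\eps\subset\V_1$. This set contains the ball of $\V_1$ with
center $0$ and radius $R(\eps)$, where $R(\eps)\to\infty$ as $\eps\to0$.
The global attractor is $\mathbb A_\eps=\{U(0):U\in\mathbb K_\eps\}$, where
$\mathbb K_\eps$ is the set of complete weak solutions with values in
$\mathbb B_\eps$ (see \cite{GSSZ}).

\begin{corollary}\label{c:attr}
In case {\rm(I)}, $\mathcal A_\eps=\mathbb A_\eps$. In case {\rm(II)},
$\K=\mathbb K_\eps$ for all sufficiently small $\eps$. In both situations,
$\mathbb A_\eps=\{U(0):U\in\K\}\subset\B$.
\end{corollary}

\begin{proof}
In case (I), uniqueness shows that every trajectory in $\V_0$ is the limit
of the Galerkin solutions with data $P_nU(0)$. It is therefore an energy
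solution with $M_u(0)\le Q(\|U(0)\|_{\V_0})$. Since $\mathcal A_\eps$ is
bounded and strictly invariant and $\B$ is closed in $\V_0$,
Theorem~\ref{t:exp} gives $\mathcal A_\eps\subset\B$. Thus each of the two
attractors is a bounded, strictly invariant subset of the phase space of
the other, and they coincide. By Theorem~\ref{t:attr}, the complete
$\V_2$-bounded trajectories, whose values make up $\mathbb A_\eps$, are
exactly the elements of $\K$.

In case (II), $\B\subset\mathbb B_\eps$ for small $\eps$, because $R_0$
does not depend on $\eps$. The two parts of Theorem~\ref{t:attr} then give
$\K\subset\mathbb K_\eps$ and $\mathbb K_\eps\subset\K$.
\end{proof}

Theorem~\ref{t:rest} asks only that the product $\eps d$ be small. Making
$d$ small instead of $\eps$, we recover the backward smoothness estimate
of \cite[Thm.~4.3]{GSZ2}, which requires neither (I) nor (II).

\begin{theorem}\label{t:back}
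Assume \eqref{f1}--\eqref{f3}, $g\in H$, $N\le3$ and $\eps\in(0,1]$. For
every $U\in\K$ there is $T\in\R$ such that \eqref{Kbound} holds for $t<T$.
\end{theorem}

\begin{proof}
Take $U^k$, $t_k$ and $R$ as in the proof of Theorem~\ref{t:attr}, and put
$h^*=A^{-1}g+LA^{-2}u$. By \eqref{rho} and lower semicontinuity,
$\|h^*\|_2\le\rho$ and $\int_\R\|h^*_t\|_2^2\,dt\le\rho$. Choose $T$ with
$\int_{-\infty}^T\|h^*_t\|_2^2\,dt\le\eta$. The force $P_{n_k}h^*$ is of
class $C^1$, since $u_t$ is weakly continuous. Theorem~\ref{t:rest} applies
to it on $[t_k+t_R,T)$ with $d=\eta$, and gives a solution $v^k$.
Lemma~\ref{l:rel} applies to $u^k$ and $v^k$ with
$\varphi^k=LA^{-2}P_{n_k}(u^k-u)$. The functions $\|\varphi^k\|_1$ are
uniformly bounded and tend to zero pointwise. By \eqref{decay} and
dominated convergence, $U^k(t)-V^k(t)\to0$ for each $t<T$, and we conclude
as before.
\end{proof}

\section{Exponential attractors}\label{s:expattr}

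Finally, we show that a set which attracts the smooth solutions
exponentially does the same for the energy solutions. Let $S_\eps(t)$ be
the solution operator for weak solutions. Assume that it is defined on
$\B$ for all $t\ge0$, and that for some set $\mathcal M_\eps$ and some
$C_1,\gamma>0$,
\begin{equation}\label{M}
 \|S_\eps(t)V_0\|_{\V_1}\le C_1,\qquad
 \dist_{\X}(S_\eps(t)V_0,\mathcal M_\eps)\le C_1e^{-\gamma t}
 \qquad(V_0\in\B,\ t\ge0).
\end{equation}
The exponential attractors of \cite{GSZ1} in case (I), and of \cite{GSSZ}
for small $\eps$, have this property. The next statement therefore
contains the attraction estimates of \cite[Thms.~7.2 and 7.3]{GSZ2}. Its
proof is the transitivity argument of \cite{FGMZ}, applied to the smooth
part of the solution.

\begin{theorem}
Let the assumptions of Theorem~\ref{t:exp} and \eqref{M} hold. Then every
energy solution satisfies
\[
 \dist_{\X}(U(t),\mathcal M_\eps)\le Q(M_u(0))e^{-\alpha t},\qquad t\ge0,
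\]
where $Q$ and $\alpha>0$ depend only on $\Omega$, $f$, $\|g\|$, $C_1$ and
$\gamma$.
\end{theorem}

\begin{proof}
In this proof the constants may also depend on $C_1$ and $\gamma$. The
interval $[0,t_R]$ is covered by \eqref{diss}, so we shift time and assume
$t_R=0$ in \eqref{limsplit}. Passing to the limit in \eqref{aux}, we see
that the function $v$ found there solves
\[
 \eps v_{tt}+v_t+A(Av+f(v))=g+LA^{-1}(u-v).
\]
The last term is bounded in $H$ by $Ce^{-\beta t}$. For $0\le s\le t$, let
$(y,y_t)=V(t)-S_\eps(t-s)V(s)$. We test the equation for $y$ by $P_ny_t$,
integrate, and let $n\to\infty$. By \eqref{lip},
\[
 \|(y,y_t)(t)\|_{\V_1}^2
 \le C\int_s^t\big(\|y(r)\|_2^2+e^{-2\beta r}\big)\,dr .
\]
Hence $\|(y,y_t)(t)\|_{\V_1}\le Ce^{K(t-s)-\beta s}$ for some $K>0$. On
bounded subsets of $\V_1$ we have $\|\cdot\|_{\X}\le C\|\cdot\|_{\V_1}$.
Together with \eqref{limsplit} and \eqref{M}, this gives
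\[
 \dist_{\X}(U(t),\mathcal M_\eps)
 \le C\big(e^{-\beta t}+e^{K(t-s)-\beta s}+e^{-\gamma(t-s)}\big).
\]
With $s=2Kt/(2K+\beta)$, all three terms decay exponentially in $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV}
A.V.~Babin and M.I.~Vishik, {\sl Attractors of Evolution Equations},
North-Holland, Amsterdam, 1992.

\bibitem{BG}
H.~Br\'ezis and T.~Gallouet, {\sl Nonlinear Schr\"odinger evolution
equations}, Nonlinear Anal., {\bf 4} (1980), 677--681.

\bibitem{CV}
V.V.~Chepyzhov and M.I.~Vishik, {\sl Attractors for Equations of
Mathematical Physics}, Amer. Math. Soc., Providence, 2002.

\bibitem{D}
A.~Debussche, {\sl A singular perturbation of the Cahn-Hilliard equation},
Asymptotic Anal., {\bf 4} (1991), 161--185.

\bibitem{FGMZ}
P.~Fabrie, C.~Galusinski, A.~Miranville and S.~Zelik, {\sl Uniform
exponential attractors for a singularly perturbed damped wave equation},
Discrete Contin. Dyn. Syst., {\bf 10} (2004), 211--238.

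\bibitem{GJ}
P.~Galenko and D.~Jou, {\sl Diffuse-interface model for rapid phase
transformations in nonequilibrium systems}, Phys. Rev. E, {\bf 71} (2005),
046125.

\bibitem{GGMP}
S.~Gatti, M.~Grasselli, A.~Miranville and V.~Pata, {\sl On the hyperbolic
relaxation of the one-dimensional Cahn-Hilliard equation}, J. Math. Anal.
Appl., {\bf 312} (2005), 230--247.

\bibitem{GSSZ}
M.~Grasselli, G.~Schimperna, A.~Segatti and S.~Zelik, {\sl On the 3D
Cahn-Hilliard equation with inertial term}, J. Evol. Equ., {\bf 9} (2009),
371--404.

\bibitem{GSZ1}
M.~Grasselli, G.~Schimperna and S.~Zelik, {\sl On the 2D Cahn-Hilliard
equation with inertial term}, Comm. Partial Differential Equations,
{\bf 34} (2009), 137--170; arXiv:0804.0988.

\bibitem{GSZ2}
M.~Grasselli, G.~Schimperna and S.~Zelik, {\sl Trajectory and smooth
attractors for Cahn-Hilliard equations with inertial term}, Nonlinearity,
{\bf 23} (2010), 707--737. Statements are numbered as in arXiv:0910.3583.

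\bibitem{KY}
A.~Khanmamedov and S.~Yayla, {\sl Global attractors for the 2D hyperbolic
Cahn-Hilliard equations}, Z. Angew. Math. Phys., {\bf 69} (2018).

\bibitem{PZ}
V.~Pata and S.~Zelik, {\sl A remark on the damped wave equation}, Commun.
Pure Appl. Anal., {\bf 5} (2006), no.~3.

\bibitem{SZ}
A.~Savostianov and S.~Zelik, {\sl Global well-posedness and attractors for
the hyperbolic Cahn-Hilliard-Oono equation in the whole space}, Math.
Models Methods Appl. Sci., {\bf 26} (2016), no.~7; arXiv:1407.5890.

\bibitem{Se}
A.~Segatti, {\sl On the hyperbolic relaxation of the Cahn-Hilliard
equation in 3D: approximation and long time behaviour}, Math. Models
Methods Appl. Sci., {\bf 17} (2007), 411--437.

\bibitem{St}
M.~Struwe, {\sl On uniqueness and stability for supercritical nonlinear
wave and Schr\"odinger equations}, Int. Math. Res. Not. (2006),
Art.~ID 76737.

\bibitem{Ze}
S.~Zelik, {\sl Asymptotic regularity of solutions of singularly perturbed
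damped wave equations with supercritical nonlinearities}, Discrete Contin.
Dyn. Syst., {\bf 11} (2004), 351--392.

\end{thebibliography}

\end{document}
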